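\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\set}[2]{\left\{ #1 \colon #2 \right\}}
\newcommand{\seq}[2]{\left\langle #1 \colon #2 \right\rangle}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\shr}{\mathrm{shr}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}}
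\newcommand{\ch}{\ensuremath{\mathsf{CH}}}
\newcommand{\gch}{\ensuremath{\mathsf{GCH}}}
\newcommand{\ma}{\ensuremath{\mathsf{MA}}}

\begin{document}

\title{The shrinking number of a null ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shrinking number $\shr(\N_\mu)$ of a measure $\mu$ is the least $\lambda$ such that every non-null set has a non-null subset of size at most $\lambda$. We prove in \zfc\ that if $\mu$ is a Radon probability measure, homogeneous of Maharam type $\kappa$, then
$$\cf[\kappa]^\w \cdot \shr(\N) \,\leq\, \shr(\N_\mu) \,\leq\, \cf[\kappa]^\w \cdot \cof(\N),$$
where $\N$ is the Lebesgue null ideal. The product measure on $2^\kappa$ attains the lower bound, and the Stone space of its measure algebra attains the upper bound. This settles two problems of Fremlin.

We settle a third by showing that there is a quasi-Radon probability measure with Maharam type above $\cc$ and additivity above $\aleph_1$ if and only if $2^{\w_1}$ is not a union of $\aleph_1$ null sets. We also show that the least size of a non-null subset of $2^\cc$ can exceed $\non(\N)$.
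\end{abstract}

\maketitle

\section{Introduction}

The \emph{null ideal} of a probability measure $\mu$ on a set $X$ is
$$\N_\mu \,=\, \set{A \sub X}{\mu(A) = 0}.$$
All measures in this paper are complete, so this is a $\sigma$-ideal. We will be concerned with five of its cardinal invariants:
\begin{itemize}
\item[$\circ$] $\add(\N_\mu)$ is the least number of null sets with non-null union.
\item[$\circ$] $\cov(\N_\mu)$ is the least number of null sets with union $X$.
\item[$\circ$] $\non(\N_\mu)$ is the least size of a non-null set.
\item[$\circ$] $\shr(\N_\mu)$ is the least $\lambda$ such that every non-null set has a non-null subset of size at most $\lambda$.
\item[$\circ$] $\cof(\N_\mu)$ is the least size of a cofinal subset of $(\N_\mu,\sub)$.
\end{itemize}
Here a non-null set need not be measurable. The fourth invariant is called the \emph{shrinking number}. When $\mu$ is atomless,
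$$\aleph_1 \,\leq\, \add(\N_\mu) \,\leq\, \non(\N_\mu) \,\leq\, \shr(\N_\mu) \,\leq\, \cof(\N_\mu).$$

For an infinite cardinal $\kappa$, let $\nu_\kappa$ be the usual product measure on $2^\kappa$, with null ideal $\N_\kappa$ and measure algebra $\BB_\kappa$. We abbreviate $\N_\w$ to $\N$. A probability measure is \emph{homogeneous of type $\kappa$} if its measure algebra is isomorphic to $\BB_\kappa$ by a measure-preserving map. By Maharam's theorem, the atomless part of any probability space splits into countably many pieces that are homogeneous once normalized. The \emph{Maharam type} of the measure, when uncountable, is the supremum of the types of these pieces.

A probability measure on a Hausdorff space is \emph{Radon} if it measures the open sets and is inner regular with respect to the compact sets. For a Radon measure that is homogeneous of type $\kappa$, four of the five invariants above, all but the shrinking number, are known to be the same as for $\nu_\kappa$; see \cite[\S524]{Fremlin}. This leaves the following question.

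\begin{question*}
What does the Maharam type of a Radon measure say about its shrinking number?
\end{question*}

Fremlin poses two cases of this question in \cite[523Z and 524Z]{Fremlin}. The first is whether \zfc\ proves $\shr(\N_\kappa) \geq \cf[\kappa]^\w$ for every $\kappa$, where $\cf[\kappa]^\w$ is the cofinality of the countably infinite subsets of $\kappa$ under inclusion. The second is whether the natural measure on the Stone space of $\BB_\w$ must have shrinking number $\shr(\N)$.

Our main theorem gives the optimal bounds for all Radon measures. If $\mu$ is Radon and homogeneous of type $\kappa$, then
$$\cf[\kappa]^\w \cdot \shr(\N) \,\leq\, \shr(\N_\mu) \,\leq\, \cf[\kappa]^\w \cdot \cof(\N).$$
In particular, $\shr(\N_\mu) = \cf[\kappa]^\w$ as soon as $\kappa \geq \cof(\N)$. The upper bound follows quickly from known results, and what is new is the lower bound. It comes from a structural fact about Radon measures of uncountable type $\kappa$: there is a sequence of $\kappa$ null sets such that every set of positive measure has a point lying in all but countably many of them.

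The product measure is treated first, in Section~\ref{sec:product}. It attains the lower bound, so the answer to Fremlin's first problem is yes. The main theorem is proved in Section~\ref{sec:radon}. In Section~\ref{sec:stone} we show that the Stone space of $\BB_\kappa$ attains the upper bound, so the answer to his second problem is no.

The last two sections concern additivity and uniformity. In Section~\ref{sec:additivity} we answer the other question in \cite[524Z]{Fremlin}, by determining exactly when quasi-Radon measures of large type can have large additivity. In Section~\ref{sec:uniformity} we give a model in which $\non(\N) < \non(\N_\cc)$.

\section{The shrinking number of a product measure}\label{sec:product}

A set $B \sub 2^\kappa$ is \emph{determined by} $J \sub \kappa$ if the truth of ``$z \in B$'' depends only on $z \rest J$. The \emph{Baire sets} are the members of the $\sigma$-algebra generated by the clopen sets, and each of them is determined by a countable set. The measure $\nu_\kappa$ is Radon, and every measurable set lies between two Baire sets of the same measure \cite[\S254 and \S416]{Fremlin}.

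The bounds
$$\kappa \,\leq\, \shr(\N_\kappa) \,\leq\, \cf[\kappa]^\w \cdot \shr(\N)$$
can be found in \cite[\S523]{Fremlin}. For $\w < \kappa < \aleph_\w$ we have $\cf[\kappa]^\w = \kappa$, so Fremlin's first problem begins at $\aleph_\w$. From there on, granted large cardinals, $\cf[\kappa]^\w$ can be much larger than $\kappa$.

Our lower bounds are all obtained through the following lemma. Its proof is the argument Brian uses in \cite[Section 3]{Brian} to show that subsets of $\kappa^\w$ of size less than $\cf[\kappa]^\w$ are meager.

\begin{lemma}\label{lem:cover}
Let $\mu$ be a probability measure on $X$, and let $\seq{E_\xi}{\xi < \kappa}$ be a sequence of null sets. If
$$Y \,=\, \set{x \in X}{x \in E_\xi \text{ for all but countably many } \xi}$$
is non-null, then $\cf[\kappa]^\w \leq \shr(\N_\mu)$.
\end{lemma}

\begin{proof}
For each $y \in Y$, fix $M_y \in [\kappa]^\w$ containing every $\xi$ with $y \notin E_\xi$. Suppose $Z \sub Y$ and $|Z| < \cf[\kappa]^\w$. Then some $A \in [\kappa]^\w$ is contained in none of the sets $M_y$ with $y \in Z$. Hence $Z \sub \bigcup_{\xi \in A} E_\xi$, and $Z$ is null.
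\end{proof}

The next lemma is standard, and accounts for the factor $\shr(\N)$.

\begin{lemma}\label{lem:separable}
If $\mu$ is an atomless Radon probability measure on $X$, then $\shr(\N) \leq \shr(\N_\mu)$.
\end{lemma}

\begin{proof}
As $\mu$ is atomless, there is a measurable $g: X \to 2^\w$ with distribution $\nu_\w$. Let $A \sub 2^\w$ be non-null. If $g^{-1}[A]$ were null, then Lusin's theorem would give compact sets $K_n \sub X \setminus g^{-1}[A]$, with union of measure $1$, on each of which $g$ is continuous. Then $\bigcup_n g[K_n]$ would be a $\sigma$-compact set of measure $1$ missing $A$, which is absurd. So $g^{-1}[A]$ is non-null, and it has a non-null subset $Z$ of size at most $\shr(\N_\mu)$. The set $g[Z] \sub A$ is non-null.
\end{proof}

\begin{theorem}\label{thm:product}
$\shr(\N_\kappa) = \cf[\kappa]^\w \cdot \shr(\N)$ for every infinite cardinal $\kappa$.
\end{theorem}

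\begin{proof}
We first recall the proof of the upper bound. Let $A \sub 2^\kappa$ be non-null, and let $\F$ be cofinal in $[\kappa]^\w$ with $|\F| = \cf[\kappa]^\w$. For each $J \in \F$, the projection of $A$ to $2^J$ is non-null, so some $A_J \sub A$ of size at most $\shr(\N)$ has non-null projection to $2^J$. Every null set lies in a Baire null set determined by some $J \in \F$, and such a set cannot contain $A_J$. Therefore $\bigcup_{J \in \F} A_J$ is non-null.

For the lower bound, identify $2^\kappa$ with $2^{\kappa \times \w}$, and let $E_\xi$ be the null set of all $y$ that vanish on $\{\xi\} \times \w$. Every nonempty Baire set has a member with countable support. So the set $Y$ of Lemma~\ref{lem:cover} meets every nonempty Baire set, and is non-null. Now apply Lemmas~\ref{lem:cover} and \ref{lem:separable}.
\end{proof}

\section{The shrinking number of a Radon measure}\label{sec:radon}

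In the last proof we could set uncountably many coordinates of a point equal to $0$. In a general Radon measure space the coordinates are defined only almost everywhere, and no such point need exist. We will instead build suitable points by compactness. The coordinates are supplied by the following well-known lemma.

\begin{lemma}\label{lem:f}
Let $\mu$ be a probability measure on $X$, homogeneous of type $\kappa$. There is a function $f: X \to 2^\kappa$ such that
\begin{enumerate}
\item $f^{-1}[B]$ is measurable, and $\mu(f^{-1}[B]) = \nu_\kappa(B)$, for every measurable $B \sub 2^\kappa$, and
\item every measurable subset of $X$ differs by a null set from $f^{-1}[B]$ for some Baire set $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a measure-preserving isomorphism from $\BB_\kappa$ onto the measure algebra of $\mu$. For each $\alpha < \kappa$, let $H_\alpha \sub X$ represent the image of $\set{z}{z(\alpha) = 1}$, and put $f(x)(\alpha) = 1$ if and only if $x \in H_\alpha$. The Baire sets $B$ whose image is represented by $f^{-1}[B]$ form a $\sigma$-algebra containing the clopen sets, so all Baire sets have this property. This gives $(2)$, and gives $(1)$ for Baire sets. The rest of $(1)$ follows from the completeness of $\mu$.
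\end{proof}

Given such an $f$, write $K \approx B$ when $K \sub X$ differs from $f^{-1}[B]$ by a null set. This relation respects countable unions and intersections. If $K \approx B$ with $B$ measurable, then $\mu(K) = \nu_\kappa(B)$, and $K$ determines $B$ up to a null set.

A \emph{lifting} for $\nu_\kappa$ is a Boolean homomorphism $\rho$ from the algebra of measurable sets to itself such that $\rho(B)$ differs from $B$ by a null set, and $\rho(B) = \emptyset$ whenever $B$ is null. In particular, if $\rho(B_1),\dots,\rho(B_k)$ have a point in common, then $B_1 \cap \dots \cap B_k$ has positive measure.

\begin{theorem}[A. and C. Ionescu Tulcea]\label{thm:lifting}
There is a lifting $\rho$ for $\nu_\kappa$ that commutes with all translations of the group $2^\kappa$.
\end{theorem}

See \cite{IT} or \cite[\S345]{Fremlin}. We need only the following consequence, noted in \cite[\S346]{Fremlin}: if $B$ is determined by $J$, then so is $\rho(B)$. This holds because a set is determined by $J$ exactly when it is invariant under translation by every element of $2^\kappa$ that vanishes on $J$.

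The next lemma is one step of our construction. It replaces independent sets by compact subsets and then integrates out the fresh coordinates, a device familiar from work on mapping compact spaces onto cubes (see \cite{Plebanek}). For $O \sub \kappa$ and a Baire set $B$, let
$$p_O(B)(z) \,=\, \nu_{\kappa \setminus O}\big(\{ w \in 2^{\kappa \setminus O} \colon (z \rest O) \cup w \in B \}\big),$$
where $\nu_{\kappa \setminus O}$ is the product measure on $2^{\kappa \setminus O}$. This is the conditional probability of $B$ given $z \rest O$. If $B$ is determined by $C$, then $p_O(B)(z)$ depends only on $z \rest (C \cap O)$.

\begin{lemma}\label{lem:tree}
Let $\mu$ be a Radon probability measure on $X$, homogeneous of type $\kappa > \w$, let $f$ be as in Lemma~\ref{lem:f}, and let $O \sub \kappa$ with $|O| < \kappa$. There are a null set $T \sub X$, sets $K_s \sub X$, and Baire sets $B_s \sub 2^\kappa$, for $s \in \w^{<\w}$, such that
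\begin{enumerate}
\item $K_\emptyset = X$, $B_\emptyset = 2^\kappa$, and $K_s$ is compact for $s \neq \emptyset$,
\item $K_s \approx B_s$ and $K_{s \cat m} \sub K_s$ for all $s$ and $m$,
\item $\bigcap_n K_{b \restriction n} \sub T$ for every $b \in \w^\w$, and
\item if $D_s = \set{z}{p_O(B_s)(z) > 0}$, then $D_s \setminus \bigcup_m D_{s \cat m}$ is null for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define $K_s$ and $B_s$ by recursion on the length of $s$, choosing distinct coordinates $\alpha_0,\alpha_1,\dots$ along the way. Suppose the sets of level $n$ are defined. A single countable set determines all the $B_s$ of this level. Choose $\alpha_n$ outside that set, outside $O$, and different from $\alpha_0,\dots,\alpha_{n-1}$. Let $S_n = \set{z}{z(\alpha_n) = 0}$. For each $s$ of length $n$, use inner regularity to choose compact sets
$$K_{s \cat m} \,\sub\, K_s \cap f^{-1}[S_n] \qquad (m \in \w)$$
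that cover almost all of $K_s \cap f^{-1}[S_n]$. Then choose Baire sets $B_{s \cat m}$ with $K_{s \cat m} \approx B_{s \cat m}$.

Conditions $(1)$ and $(2)$ are built in, and $(3)$ holds with $T = f^{-1}[\bigcap_n S_n]$. For $(4)$, let $s$ have length $n$. Since $\alpha_n \notin O$ and $B_s$ does not depend on the coordinate $\alpha_n$, we have $p_O(B_s \cap S_n) = \frac{1}{2}\, p_O(B_s)$. Moreover, $\bigcup_m B_{s \cat m}$ differs from $B_s \cap S_n$ by a null set. By Fubini's theorem,
$$\textstyle \sum_m p_O(B_{s \cat m}) \,\geq\, \frac{1}{2}\, p_O(B_s)$$
almost everywhere, and $(4)$ follows.
\end{proof}

\begin{theorem}\label{thm:structure}
Let $\mu$ be a Radon probability measure on $X$, homogeneous of type $\kappa > \w$. There is a sequence $\seq{E_\xi}{\xi < \kappa}$ of null sets such that every measurable set of positive measure contains a point belonging to all but countably many of the $E_\xi$.
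\end{theorem}

\begin{proof}
Fix $f$ as in Lemma~\ref{lem:f} and $\rho$ as in Theorem~\ref{thm:lifting}.

We begin by choosing countable sets $C_\xi \sub \kappa$ by recursion on $\xi < \kappa$. At stage $\xi$, the set $O_\xi = \bigcup_{\eta < \xi} C_\eta$ has size less than $\kappa$. Apply Lemma~\ref{lem:tree} to $O_\xi$, obtaining $T_\xi$, $K^\xi_s$, $B^\xi_s$, and $D^\xi_s$. Let $C_\xi$ be a countable set that contains $\xi$ and determines every $B^\xi_s$. Split $C_\xi$ into its old and new parts,
$$J_\xi \,=\, C_\xi \cap O_\xi \qquad \text{and} \qquad N_\xi \,=\, C_\xi \setminus O_\xi.$$
The sets $N_\xi$ partition $\kappa$, and $J_\xi \sub \bigcup_{\eta < \xi} N_\eta$. Each $D^\xi_s$ is determined by $J_\xi$.

Let
$$\textstyle P_\xi \,=\, \bigcup_{s \in \w^{<\w}} \Big( \rho(D^\xi_s) \setminus \bigcup_{m \in \w} \rho(D^\xi_{s \cat m}) \Big).$$
This set is null by Lemma~\ref{lem:tree}(4), and it is determined by $J_\xi$ by our choice of $\rho$. Because $\rho(D^\xi_\emptyset) = 2^\kappa$, a recursion on $n$ shows that
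\begin{equation}\label{eq:branch}
\text{if $z \notin P_\xi$, there is $b \in \w^\w$ with $z \in \rho(D^\xi_{b \restriction n})$ for all $n$.}
\end{equation}
Now define, again by recursion,
$$\textstyle E_\xi \,=\, T_\xi \,\cup\, f^{-1}[P_\xi] \,\cup\, \bigcup \set{E_\eta}{\eta < \xi \text{ and } N_\eta \cap J_\xi \neq \emptyset}.$$
The countable set $J_\xi$ meets only countably many of the $N_\eta$. So, by induction, each $E_\xi$ is null. We show that this sequence is as required.

Let $F \sub X$ be measurable with $\mu(F) > \varepsilon > 0$. We define compact sets $F \supseteq F_0 \supseteq F_1 \supseteq \cdots$, each of measure greater than $\varepsilon$. The set $F_0$ exists by inner regularity. Given $F_k$, choose a Baire set $A_k$ with $F_k \approx A_k$, and a countable $M_k \sub \kappa$ such that $R_k = \bigcup_{\eta \in M_k} N_\eta$ determines $A_k$. As $R_k$ is countable, Lusin's theorem lets us choose $F_{k+1}$ so that $x \mapsto f(x) \rest R_k$ is continuous on $F_{k+1}$. Put
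$$\textstyle L = \bigcap_k F_k, \qquad A = \bigcap_k A_k, \qquad M = \bigcup_k M_k, \qquad R = \bigcup_{\eta \in M} N_\eta.$$
Then $L$ is compact, $L \approx A$, and $\nu_\kappa(A) \geq \varepsilon$. Furthermore, $M$ and $R$ are countable, $R$ determines $A$, and $x \mapsto f(x) \rest R$ is continuous on $L$. We will find $x \in L$ that lies in $E_\xi$ for every $\xi \notin M$.

Only countably many clopen sets are determined by $R$. Discarding the null set $U \setminus \rho(U)$ for each such $U$, we find a point $z \in \rho(A)$ such that $z \in \rho(U)$ whenever $U$ is a clopen neighborhood of $z$ determined by $R$. Let $\mathcal U$ be the family of these neighborhoods, and let
$$\Gamma \,=\, \set{\xi \in \kappa \setminus M}{J_\xi \sub R \text{ and } z \notin P_\xi}.$$
For each $\xi \in \Gamma$, choose $b_\xi \in \w^\w$ as in \eqref{eq:branch}. Consider the following family of compact subsets of $X$:
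$$\mathcal K \,=\, \set{L \cap f^{-1}[U]}{U \in \mathcal U} \,\cup\, \big\{ K^\xi_{b_\xi \restriction n} \colon \xi \in \Gamma,\ n \geq 1 \big\}.$$

We claim that $\mathcal K$ has the finite intersection property. The family $\mathcal U$ is closed under finite intersections, and the sets $K^\xi_{b_\xi \restriction n}$ decrease with $n$. So it is enough to consider a set
$$\textstyle H \,=\, L \cap f^{-1}[U] \cap \bigcap_{\xi \in G} K^\xi_{b_\xi \restriction n},$$
with $U \in \mathcal U$, $G \sub \Gamma$ finite, and $n \geq 1$. For $\xi \in G$, the set $B^\xi_{b_\xi \restriction n}$ is determined by $J_\xi \cup N_\xi$. Here $J_\xi \sub R$, while the sets $N_\xi$ are disjoint from $R$ and from one another. Thus, given the coordinates in $R$, these events are independent, with probabilities $p_{O_\xi}(B^\xi_{b_\xi \restriction n})$. As $R$ determines $A \cap U$, we get
$$\mu(H) \,=\, \nu_\kappa \Big( A \cap U \cap \bigcap_{\xi \in G} B^\xi_{b_\xi \restriction n} \Big) \,=\, \int_{A \cap U} \, \prod_{\xi \in G} p_{O_\xi}\big(B^\xi_{b_\xi \restriction n}\big) \, d\nu_\kappa.$$
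The integrand is positive on $A \cap U \cap \bigcap_{\xi \in G} D^\xi_{b_\xi \restriction n}$. This set has positive measure, because $z$ belongs to $\rho(A)$, to $\rho(U)$, and to each $\rho(D^\xi_{b_\xi \restriction n})$. Hence $\mu(H) > 0$, which proves the claim.

By compactness, there is some $x \in \bigcap \mathcal K$. Then $x \in L \sub F$ and $f(x) \rest R = z \rest R$. Also $x \in T_\xi$ for every $\xi \in \Gamma$, by Lemma~\ref{lem:tree}(3).

Suppose there is some $\xi \notin M$ with $x \notin E_\xi$, and take the least one. If $N_\eta$ meets $J_\xi$, then $\eta < \xi$ and $E_\eta \sub E_\xi$. So $x \notin E_\eta$, and the minimality of $\xi$ gives $\eta \in M$. This shows that $J_\xi \sub R$. Now there are two cases. If $z \notin P_\xi$, then $\xi \in \Gamma$, and $x \in T_\xi$. If $z \in P_\xi$, then $f(x) \in P_\xi$, because $P_\xi$ is determined by $J_\xi$ and $f(x)$ agrees with $z$ on $J_\xi$. In both cases $x \in E_\xi$, a contradiction.
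\end{proof}

For the upper bound, recall that a set of nonzero elements of a Boolean algebra is \emph{dense} if every nonzero element lies above one of them. The following is proved in \cite{CKP}.

\begin{theorem}[Cicho\'n, Kamburelis, and Pawlikowski]\label{thm:CKP}
The least size of a dense subset of $\BB_\w$ is $\cof(\N)$.
\end{theorem}

\begin{theorem}\label{thm:main}
If $\mu$ is a Radon probability measure, homogeneous of type $\kappa$, then
$$\cf[\kappa]^\w \cdot \shr(\N) \,\leq\, \shr(\N_\mu) \,\leq\, \cf[\kappa]^\w \cdot \cof(\N).$$
\end{theorem}

\begin{proof}
Lemma~\ref{lem:separable} gives $\shr(\N) \leq \shr(\N_\mu)$. The inequality $\cf[\kappa]^\w \leq \shr(\N_\mu)$ is trivial for $\kappa = \w$, and otherwise follows from Theorem~\ref{thm:structure} and Lemma~\ref{lem:cover}.

The upper bound is implicit in \cite[\S524]{Fremlin}; here is the argument. Each element of $\BB_\kappa$ belongs to the copy of $\BB_\w$ generated by some countable set of coordinates. So by Theorem~\ref{thm:CKP}, the measure algebra of $\mu$ has a dense subset $D$ of size at most $\cf[\kappa]^\w \cdot \cof(\N)$. Below each $d \in D$, choose a compact set $K_d$ of positive measure. Passing to the support of $\mu \rest K_d$, we may assume that no nonempty relatively open subset of $K_d$ is null.

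Every set of positive measure contains some $K_d$. Indeed, it contains a compact set $K$ of positive measure, and $K_d \setminus K$ is null for some $d$; being relatively open in $K_d$, this difference is empty.

Now let $A$ be non-null, and form $Z \sub A$ by choosing a point of $A \cap K_d$ whenever this set is nonempty. Let $H \supseteq A$ be measurable of least possible measure, so that $A$ meets every subset of $H$ of positive measure. If $Z$ were null, then $H \setminus Z$ would contain some $K_d$. This $K_d$ would meet $A$ but not $Z$, which is impossible. So $Z$ is non-null, and $|Z| \leq |D|$.
\end{proof}

The shrinking number of an arbitrary atomless Radon probability measure is the supremum of the shrinking numbers of its homogeneous pieces, so Theorem~\ref{thm:main} bounds it as well.

\begin{remark}
Inner regularity with respect to compact sets is essential for the lower bound. Kraszewski proved in \cite{Kraszewski} that $\non(\N_{\w_2}) = \non(\N)$. So under \ch\ there is a non-null $Y \sub 2^{\w_2}$ of size $\aleph_1$. The normalized subspace measure on $Y$ is homogeneous of type $\w_2$, yet its shrinking number is $\aleph_1 < \cf[\w_2]^\w$.
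\end{remark}

\section{The Stone space of a measure algebra}\label{sec:stone}

Let $Z_\kappa$ be the Stone space of $\BB_\kappa$. It carries a Radon probability measure $\sigma_\kappa$ that gives each clopen set the measure of the corresponding element of $\BB_\kappa$. This measure is homogeneous of type $\kappa$, and its null sets are precisely the nowhere dense sets \cite[\S411]{Fremlin}.

A \emph{$\pi$-base} is a family of nonempty open sets that is dense, under inclusion, among all nonempty open sets. We use the following result from \cite{JS}.

\begin{theorem}[Juh\'asz and Shelah]\label{thm:JS}
Let $Z$ be a compact Hausdorff space and $\lambda$ an infinite cardinal. If every dense subspace of $Z$ has a dense subset of size at most $\lambda$, then $Z$ has a $\pi$-base of size at most $\lambda$.
\end{theorem}

\begin{theorem}\label{thm:stone}
$\shr(\N_{\sigma_\kappa}) = \cf[\kappa]^\w \cdot \cof(\N)$ for every infinite cardinal $\kappa$.
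\end{theorem}

\begin{proof}
Let $\lambda = \shr(\N_{\sigma_\kappa})$. In view of Theorem~\ref{thm:main}, we only need to show that $\cof(\N) \leq \lambda$.

Let $Y$ be dense in $Z_\kappa$. Call a nonempty open set \emph{small} if it lies in the closure of a subset of $Y$ of size at most $\lambda$. If $U$ is nonempty and open, then $Y \cap U$ is non-null, so it has a somewhere dense subset of size at most $\lambda$. Thus $U$ contains a small open set. A maximal disjoint family of small open sets therefore has dense union, and it is countable because its members have positive measure. It follows that $Y$ has a dense subset of size at most $\lambda$.

By Theorem~\ref{thm:JS}, $Z_\kappa$ has a $\pi$-base of size at most $\lambda$, and so $\BB_\kappa$ has a dense subset $D$ of size at most $\lambda$. Regard $\BB_\w$ as a complete subalgebra of $\BB_\kappa$. Replacing each $d \in D$ by the least element of $\BB_\w$ above it gives a dense subset of $\BB_\w$. By Theorem~\ref{thm:CKP}, $\cof(\N) \leq \lambda$.
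\end{proof}

In particular, $\shr(\N_{\sigma_\w}) = \cof(\N)$. This equals $\shr(\N)$ under \ch. But if $\aleph_2$ random reals are added to a model of \ch, then $\cof(\N) = \aleph_2$, while every non-null set of reals has a non-null subset of size $\aleph_1$ (see \cite{LM}). So the equality $\shr(\N_{\sigma_\w}) = \shr(\N)$ is independent of \zfc. Unlike the other four invariants, the shrinking number of a Radon measure need not be determined by its measure algebra.

\begin{question}
Is it consistent that the shrinking number of some homogeneous Radon probability measure lies strictly between the two bounds of Theorem~\ref{thm:main}?
\end{question}

\section{Additivity for a quasi-Radon measure}\label{sec:additivity}

A probability measure on a topological space is \emph{quasi-Radon} if it measures the open sets, is inner regular with respect to the closed sets, and gives each directed union of open sets the supremum of their measures. If $Y \sub 2^\kappa$ has outer measure $1$, then $B \cap Y \mapsto \nu_\kappa(B)$ defines a quasi-Radon measure on $Y$ \cite[\S415]{Fremlin}. It is homogeneous of type $\kappa$, and its null sets are the members of $\N_\kappa$ contained in $Y$.

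Every Radon probability measure of uncountable type has additivity $\aleph_1$ \cite[\S524]{Fremlin}. Fremlin asks in \cite[524Z]{Fremlin} whether a quasi-Radon probability measure of type greater than $\cc$ can have additivity greater than $\aleph_1$. The example below is a variant of a Sierpi\'nski set. Each small family of null sets is assigned a row of coordinates, and a point may lie in one of those null sets only if it vanishes on that row.

\begin{theorem}\label{thm:additivity}
For a regular uncountable cardinal $\lambda$, the following are equivalent.
\begin{enumerate}
\item $\cov(\N_\theta) > \theta$ for every infinite cardinal $\theta < \lambda$.
\item For every infinite $\kappa$ with $\kappa^{<\lambda} = \kappa$, there is a quasi-Radon probability measure $\mu$, homogeneous of type $\kappa$, with $\add(\N_\mu) \geq \lambda$.
\item Some probability measure $\mu$ of Maharam type at least $\lambda$ satisfies $\add(\N_\mu) \geq \lambda$.
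\end{enumerate}
\end{theorem}

\begin{proof}
For $(2) \Rightarrow (3)$, take $\kappa = 2^\lambda$.

For $(3) \Rightarrow (1)$, since $\lambda$ has uncountable cofinality we may restrict $\mu$ to a piece $X$ that is homogeneous of some type $\kappa \geq \lambda$. Let $\w \leq \theta < \lambda$. Composing the function from Lemma~\ref{lem:f} with a projection, we get a map $X \to 2^\theta$ under which null sets have null preimages. As $X$ is not a union of $\theta$ null sets, neither is $2^\theta$.

Now assume $(1)$. Note first that, for $\w \leq \theta < \lambda$, no Baire set $B \sub 2^\theta$ of positive measure is covered by $\theta$ null sets. For by the zero-one law, countably many translates of $B$ cover almost all of $2^\theta$, and so such a cover would give $\cov(\N_\theta) \leq \theta$.

Let $\kappa^{<\lambda} = \kappa$, and work in $2^{\kappa \times \w}$. There are $\kappa$ Baire sets, so we can list all families of fewer than $\lambda$ Baire null sets as $\seq{\E_\alpha}{\alpha < \kappa}$. Let
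$$\textstyle Y \,=\, \set{y}{\text{for every } \alpha < \kappa, \text{ if } y \in \bigcup \E_\alpha \text{ then } y \text{ vanishes on } \{\alpha\} \times \w}.$$
Any union of fewer than $\lambda$ null subsets of $Y$ lies in $Y \cap \bigcup \E_\alpha$ for some $\alpha$. This set is null, since all its members vanish on $\{\alpha\} \times \w$. So $(2)$ will follow once we show that $Y$ meets every Baire set $B$ of positive measure.

By the regularity of $\lambda$, closing off in $\w$ steps gives an infinite $I \sub \kappa$ with $|I| < \lambda$ such that $I \times \w$ determines $B$ and every member of $\E = \bigcup_{\alpha \in I} \E_\alpha$. Let $\theta = |I| + |\E| < \lambda$. All these sets can be viewed as subsets of a copy of $2^\theta$, so there is a point in $B \setminus \bigcup \E$. Change this point to $0$ outside $I \times \w$, and call the result $y$. We still have $y \in B \setminus \bigcup \E$. For $\alpha \in I$ we have $y \notin \bigcup \E_\alpha$, and for $\alpha \notin I$ the point $y$ vanishes on $\{\alpha\} \times \w$. Hence $y \in Y \cap B$.
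\end{proof}

Taking $\lambda = \w_2$ and $\kappa = (2^{\aleph_1})^+$, we see that a measure of the kind Fremlin asks for exists if and only if $\cov(\N_{\w_1}) > \aleph_1$. This fails under \ch\ and holds under $\ma_{\aleph_1}$. In fact, Martin's Axiom implies $(1)$ for $\lambda = \cc$, and so gives a quasi-Radon probability measure with type $\cc^+$ and additivity $\cc$.

\section{Uniformity for a product measure}\label{sec:uniformity}

The formula of Theorem~\ref{thm:product} has no counterpart with $\non$ in place of $\shr$, because of Kraszewski's equality $\non(\N_{\w_2}) = \non(\N)$. For large $\kappa$, the cardinal $\non(\N_\kappa)$ grows for a simple reason. If $\kappa > 2^\lambda$, then any $\lambda$ points of $2^\kappa$ are all constant on some infinite set of coordinates, and so form a null set.

This reason does not apply when $\kappa \leq \cc$. We show that $\non(\N_\kappa)$ can exceed $\non(\N)$ in that range too. The case $\lambda = \w_1$ of the theorem shows that Kraszewski's equality cannot be extended to $\w_3$ even if $\cc = \aleph_3$. For the standard facts about forcing used below, see \cite{BJ} and \cite{Kunen}.

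\begin{theorem}\label{thm:uniformity}
Assume \gch, and let $\lambda$ be a regular uncountable cardinal. There is a ccc forcing extension in which $\cc = \lambda^{++}$, $\non(\N) = \aleph_1$, and $\non(\N_\cc) > \lambda$.
\end{theorem}

\begin{proof}
Let $\theta = \lambda^{++}$. Let $\PP$ be the usual finite support iteration of length $\theta$ that forces $\ma_\lambda$ and $\cc = \theta$, with every iterand a ccc preorder on the set $\lambda$. Each finite partial function from $\theta$ to $\lambda$ is a condition, and such conditions are dense; we use only these. Let $V_1$ be the extension by $\PP$.

We first show that $V_1$ satisfies the following statement.
\begin{itemize}
\item[$(*)$] For any functions $g_\alpha: \lambda \to \lambda$, $\alpha < \theta$, there are distinct ordinals $\delta,\alpha_0,\alpha_1,\ldots < \theta$ such that, for each $i < \lambda$, $g_{\alpha_n}(i) = g_\delta(i)$ for all but finitely many $n$.
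\end{itemize}
Fix names $\dot g_\alpha$. For each $\alpha < \theta$ and finite $u \sub \lambda$, let $\set{q_{\alpha,u,k}}{k \in \w}$ list a maximal antichain, possibly with repetitions, such that $q_{\alpha,u,k}$ forces $\dot g_\alpha \rest u$ to equal some $v_{\alpha,u,k}$. Let $S_\alpha$ be the union of the domains of these conditions, over all $u$ and $k$, so that $|S_\alpha| \leq \lambda$. By \gch\ and the $\Delta$-system lemma, $\theta$ of the sets $S_\alpha$ form a $\Delta$-system with some root $R$. There are only $\lambda^+$ possibilities for the function
$$(u,k) \,\mapsto\, (v_{\alpha,u,k},\, q_{\alpha,u,k} \rest R).$$
So we may choose distinct indices $\delta,\alpha_0,\alpha_1,\dots$ from the $\Delta$-system for which this function is the same.

Let $u \sub \lambda$ be finite. Any condition has an extension $r$ lying below some $q_{\delta,u,k}$. For all large $n$, the domain of $r$ misses $S_{\alpha_n} \setminus R$. For such $n$, the condition $r \cup \big( q_{\alpha_n,u,k} \rest (\theta \setminus R) \big)$ extends both $r$ and $q_{\alpha_n,u,k}$, because $q_{\alpha_n,u,k}$ and $q_{\delta,u,k}$ agree on $R$. It therefore forces $\dot g_{\alpha_n} \rest u = \dot g_\delta \rest u$. By genericity, any finitely many of the sets $\set{n}{g_{\alpha_n}(i) = g_\delta(i)}$, $i < \lambda$, have infinite intersection. By $\ma_\lambda$, these sets have an infinite pseudo-intersection, and passing to the corresponding subsequence gives $(*)$.

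Now force over $V_1$ with $\BB_{\w_1}$. In the resulting model $\cc = \theta$, and the $\aleph_1$ added random reals form a non-null set. It remains to show that any $\lambda$ points of $2^\theta$ form a null set.

Work in $V_1$, and let $\dot x_i$, for $i < \lambda$, be names for points of $2^\theta$. Let $b_{\alpha,i} \in \BB_{\w_1}$ be the truth value of ``$\dot x_i(\alpha) = 1$''. With the metric $d(a,b) = \nu_{\w_1}(a \triangle b)$, the algebra $\BB_{\w_1}$ has a topologically dense subset $Q$ of size $\aleph_1 \leq \lambda$. Choose functions $g_\alpha: \lambda \times \w \to Q$ with $d(g_\alpha(i,k),b_{\alpha,i}) < 2^{-k}$. Applying $(*)$ to these, we get distinct $\delta,\alpha_0,\alpha_1,\dots$ such that
$$\lim_{n \to \infty} d(b_{\alpha_n,i},b_{\delta,i}) \,=\, 0 \qquad \text{for every } i < \lambda.$$
By $\ma_\lambda$, a single function in $\w^\w$ eventually dominates the moduli of convergence of all $\lambda$ of these sequences. So after passing to a subsequence, we have for each $i$ that $d(b_{\alpha_n,i},b_{\delta,i}) < 2^{-n}$ for all large $n$. By the Borel--Cantelli lemma, it is forced that every $\dot x_i$ belongs to
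$$\set{x \in 2^\theta}{x(\alpha_n) = x(\delta) \text{ for all but finitely many } n},$$
which is a null set.
\end{proof}

\begin{question}
Is it consistent that $\cof(\N) < \non(\N_\cc)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{Brian} W. Brian, ``Cardinal invariants of a meager ideal,'' arXiv preprint (2023).

\bibitem{CKP} J. Cicho\'n, A. Kamburelis, and J. Pawlikowski, ``On dense subsets of the measure algebra,'' \emph{Proceedings of the American Mathematical Society} \textbf{94} (1985), pp. 142--146.

\bibitem{Fremlin} D. H. Fremlin, \emph{Measure Theory}, Volumes 1--5, Torres Fremlin, Colchester, 2000--2008. Revised chapters at \texttt{www1.essex.ac.uk/maths/people/fremlin}.

\bibitem{IT} A. Ionescu Tulcea and C. Ionescu Tulcea, ``On the existence of a lifting commuting with the left translations of an arbitrary locally compact group,'' \emph{Proceedings of the Fifth Berkeley Symposium on Mathematical Statistics and Probability}, vol. II, part 1 (1967), pp. 63--97.

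\bibitem{JS} I. Juh\'asz and S. Shelah, ``$\pi(X) = \delta(X)$ for compact $X$,'' \emph{Topology and its Applications} \textbf{32} (1989), pp. 289--294.

\bibitem{Kraszewski} J. Kraszewski, ``Properties of ideals on the generalized Cantor spaces,'' \emph{Journal of Symbolic Logic} \textbf{66} (2001), pp. 1303--1320.

\bibitem{Kunen} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{LM} M. Laczkovich and A. W. Miller, ``Measurability of functions with approximately continuous vertical sections and measurable horizontal sections,'' \emph{Colloquium Mathematicum} \textbf{69} (1995), pp. 299--308.

\bibitem{Plebanek} G. Plebanek, ``Nonseparable Radon measures and small compact spaces,'' \emph{Fundamenta Mathematicae} \textbf{153} (1997), pp. 25--40.

\end{thebibliography}

\end{document}
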